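\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Short proofs of conical square function estimates]
{Short proofs of the $L^4$ and $L^8$ square function estimates for conical regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gan and Wu proved two square function estimates for smooth projections onto thin
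cones: an $L^4$ estimate in every dimension, and an $L^8$ estimate in $\R^3$ for
functions whose frequencies lie near the light cone. We derive both from one
interpolation lemma that doubles the Lebesgue exponent. Its first application
leads from $L^2$ to $L^4$, and its second from $L^4$ to $L^8$. The second step
needs the reverse square function estimate for the cone, which we also prove, by
a short biorthogonality argument. Only textbook results are used without proof.
\end{abstract}

\maketitle

\section{Introduction}

If the Fourier multipliers $T_j=m_j(D)$ are uniformly bounded and their supports
have bounded overlap, then Plancherel's theorem shows that the square function
\[
Sf=\Big(\sum_j|T_jf|^2\Big)^{1/2}
\]
is bounded on $L^2(\R^n)$. Whether this persists for larger exponents depends on
the shape of the supports. For dyadic annuli, and for disjoint intervals on the
line \cite{RdF}, every finite $p\ge2$ is allowed. For thin cones with a common
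vertex, the constant grows like a power of the inverse aperture once $p$ passes
a critical value. Gan and Wu \cite{GW} reached this value in two settings. The
purpose of this paper is to give a shorter, self-contained proof of both results.

The following class of multipliers covers both settings. Let $n\ge2$ and
$0<\de\le1/2$, and fix a constant $C_0$.

\begin{definition}
Functions $m_j\in C^\infty(\R^n\setminus\{0\})$ form a \emph{$\de$-family} if
there are $\de$-separated unit vectors $e_j$ such that $m_j(\xi)=0$ unless
$\big|\xi/|\xi|-e_j\big|\le C_0\de$, and
\begin{equation}\label{symbol}
|\partial_{e_j}^a\partial^\beta m_j(\xi)|\le C_0\,\de^{-|\beta|}|\xi|^{-a-|\beta|}
\qquad\text{for }a+|\beta|\le n.
\end{equation}
\end{definition}

Constants, implicit or named $C$, may depend on $n$ and $C_0$. The
\emph{spectrum} of a function is the support of its Fourier transform.

\subsection{First result}

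\begin{theorem}\label{thm4}
For every $\de$-family and every $f\in L^4(\R^n)$,
\[
\|Sf\|_4\lesssim(\log\de^{-1})^{1/2}\|f\|_4.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{GW}, with the same logarithm. There
$m_j(\xi)=b_j(\xi/|\xi|)$, where the $b_j$ are supported in disjoint $\de$-balls
of $\Sph^{n-1}$ and $|\nabla^kb_j|\lesssim\de^{-k}$. These bounds give
\eqref{symbol} for $a=0$. The other cases follow by induction on $a$, because
Euler's identity for a function $u$ homogeneous of degree $-k$ reads
$\partial_{e_j}u=-k|\xi|^{-1}u+(e_j-\xi/|\xi|)\cdot\nabla u$.

\begin{remark}
The planar estimate, with an unspecified power of the logarithm, is due to
C\'ordoba \cite{Cor82}; it was sharpened in \cite{ADHPR}. As Gan and Wu point
out, their estimate can also be obtained from the time-frequency analysis of
Di Plinio and Parissis \cite[Theorem J]{DP}. In \cite[Section 4]{GW} a version
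for certain rough cutoffs is deduced from the smooth one. We do not revisit that
deduction.
\end{remark}

\subsection{Second result}

Now let $n=3$ and $Q(\xi)=\xi_3^2-\xi_1^2-\xi_2^2$.

\begin{theorem}\label{thm8}
For every $\de$-family and every $f\in L^8(\R^3)$ with spectrum in
$\{\xi:|Q(\xi)|\le C_0\de^2|\xi|^2\}$,
\[
\|Sf\|_8\le e^{C\sqrt{\log\de^{-1}}}\,\|f\|_8 .
\]
In particular, $\|Sf\|_8\lesssim_\varepsilon\de^{-\varepsilon}\|f\|_8$ for every
$\varepsilon>0$.
\end{theorem}

\begin{remark}\label{cutoffs}
This contains the local and the global $L^8$ estimates
\cite[Theorems 1.9 and 1.11]{GW}, whose $\de$ is our $\de^2$. Those theorems are
stated for cutoffs to $\de^2\times\de\times1$ planks and their conical analogues.
The cutoffs must be understood as in \cite[Section 5.2]{GW}: they are chosen to
agree, on the spectrum of $f$, with bumps adapted to $\de\times\de\times1$ tubes.
Such bumps split into $O(1)$ many $\de$-families. The Appendix shows that the
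estimate is false if no convention of this kind is made.
\end{remark}

\begin{remark}
The outline of our proof comes from \cite{GW}, which in turn uses the high-low
method of \cite{GSW,GWZ}. One decomposes $(Sf)^2$ in frequency and applies
Plancherel's theorem for $L^4$, or a reverse square function estimate for $L^8$.
The simplification lies in three places.

First, the resulting pieces are estimated by a single interpolation,
Lemma~\ref{double}, which uses the $L^4$ bound as the input for the $L^8$ bound.
This removes the auxiliary family of square functions in \cite[Section 5]{GW},
the induction on their length, and the Kakeya-type estimate
\cite[Lemma 1.4]{GWZ}.

Second, the dyadic frequency scales are summed by the direct argument of
Lemma~\ref{glue}. It is an elementary case of a principle from \cite{See} and
\cite[Proposition 4.2]{GRY}. It replaces the appeal to that proposition, and the
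case analysis, in \cite[Section 2]{GW}.

Third, we prove the reverse square function estimate of Guth, Wang and Zhang
\cite{GWZ} instead of quoting it (Proposition~\ref{reverse}). We use their device
of cutting the cone into thin slices, which goes back to \cite{PS,BD}, and the
biorthogonality of Fefferman and C\'ordoba \cite{Fef,Cor79}, which Mockenhaupt
\cite{Moc} applied to such slices. On a thin slice, biorthogonality compares the
square functions at two consecutive scales directly, so neither wave envelopes
nor Lorentz rescaling are needed. Cushman, Demeter and Wu \cite{CDW} recently
gave another proof of the reverse estimate, based on superorthogonality, and
found its sharp logarithmic constant. The constant in
Proposition~\ref{reverse} is weaker than theirs. Any improvement of it passes to
Theorem~\ref{thm8}, since the rest of our argument loses only a power of
$\log\de^{-1}$.
\end{remark}

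Section~\ref{s2} reduces both theorems to frequencies of size one.
Section~\ref{s3} proves the interpolation lemma and Theorem~\ref{thm4}, and
Section~\ref{s4} proves Theorem~\ref{thm8}. We take for granted the
Littlewood--Paley, Mikhlin and Hardy--Littlewood theorems \cite{Gra}, and complex
interpolation \cite{BL}.

\section{The reduction from global to local}\label{s2}

After enlarging $C_0$ we may assume that $\de=2^{-L}$ for an integer $L\ge1$.
Fix a smooth radial function $\varphi$ that equals $1$ for $|\xi|\le1$ and $0$
for $|\xi|\ge2$. Put
\[
\psi(\xi)=\varphi(\xi)-\varphi(2\xi),\qquad P_k=\psi(2^{-k}D),\qquad
\wt P_k=P_{k-1}+P_k+P_{k+1},
\]
so that $P_k\wt P_k=P_k$. Each $T_j$ is bounded on $L^p$, $1<p<\infty$, by
Mikhlin's theorem. For $2\le p<\infty$ the Littlewood--Paley theorem, in its
$\ell^2$-valued and scalar forms, gives
\begin{gather}
\|Sf\|_p^2\lesssim\Big\|\sum_{k\in\Z}G_k\Big\|_{p/2},
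\qquad\text{where } G_k=\sum_j|T_jP_kf|^2,\label{LP1}\\
\sum_k\|\wt P_kf\|_p^p\le\Big\|\Big(\sum_k|\wt P_kf|^2\Big)^{1/2}\Big\|_p^p
\lesssim\|f\|_p^p.\label{LP2}
\end{gather}

Let $w(x)=(1+|x|^2)^{-n}$. For a positive definite matrix $A$, write
$w_A(x)=(\det A)\,w(Ax)$. By rescaling a fixed bump function we obtain a kernel
$\phi_A$ such that
\begin{equation}\label{repro}
|\phi_A|\lesssim w_A,\qquad
h=\phi_A*h\ \text{ whenever $|A^{-1}\zeta|\le C$ on the spectrum of $h$.}
\end{equation}
We will use the following standard form of local orthogonality (compare
\cite{Cor82,RdF}).

\begin{lemma}\label{orth}
Let $\mu_j\in C_c^\infty(\R^n)$ be finitely many functions whose supports have
bounded overlap. Suppose that the derivatives of $\xi\mapsto\mu_j(A\xi)$ of order
at most $n$ are $O(1)$. Then, for $f\in L^p$ with $2\le p\le\infty$,
\[
w_A*\sum_j|\mu_j(D)f|^2\lesssim w_A*|f|^2\qquad\text{pointwise.}
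\]
\end{lemma}

\begin{proof}
By an affine change of variables, it is enough to take $A=I$ and to prove that
$\int\sum_j|\mu_j(D)f|^2w\lesssim\int|f|^2w$. The dual inequality is
\[
\int\Big|\sum_j\overline{\mu_j}(D)g_j\Big|^2w^{-1}
\lesssim\sum_j\int|g_j|^2w^{-1}
\]
for Schwartz functions $g_j$. Since
$\int|g|^2w^{-1}\sim\sum_{|\beta|\le n}\|\partial^\beta\wh g\|_2^2$, this follows
from the bounded overlap and the Leibniz rule.
\end{proof}

\begin{lemma}\label{glue}
Let $q\in\{2,4\}$, $f\in L^{2q}$ and $B\ge1$. If
$\|G_k\|_q\le B\|\wt P_kf\|_{2q}^2$ for all $k$, then
$\|Sf\|_{2q}^2\lesssim L^{1-1/q}B\|f\|_{2q}^2$.
\end{lemma}

\begin{proof}
By \eqref{LP1} we must estimate $G=\sum_kG_k$ in $L^q$. By monotone convergence
we may replace all but finitely many $G_k$ by zero, and then $\|G\|_q<\infty$.
Put
\[
U_k=\sum_{k-L<i\le k}G_i,\qquad V_k=\sum_{i\le k-L}G_i .
\]
Telescoping gives
\[
G^q\le q\sum_kG_k(U_k+V_k)^{q-1}\lesssim\sum_kG_kU_k^{q-1}+\sum_kG_kV_k^{q-1}.
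\]
By H\"older's inequality, the hypothesis and \eqref{LP2},
\[
\sum_k\int G_kU_k^{q-1}\le L^{q-1}\sum_k\|G_k\|_q^q
\lesssim L^{q-1}B^q\|f\|_{2q}^{2q}.
\]
The spectrum of $V_k^{q-1}$ lies in the ball $|\zeta|\le12\cdot2^k\de$. Take
$A=2^k\de I$. We use \eqref{repro}, and then Lemma~\ref{orth} for the multipliers
$m_j\psi(2^{-k}\cdot)$ and the function $\wt P_kf$:
\[
\int G_kV_k^{q-1}\lesssim\int(w_A*G_k)V_k^{q-1}
\lesssim\int(w_A*|\wt P_kf|^2)\,G^{q-1}
\lesssim\int|\wt P_kf|^2\,\mathcal M(G^{q-1}).
\]
Here $\mathcal M$ is the Hardy--Littlewood maximal operator. Summing in $k$, and
using \eqref{LP2} and the boundedness of $\mathcal M$ on $L^{q/(q-1)}$, we find
\[
\|G\|_q^q\lesssim L^{q-1}B^q\|f\|_{2q}^{2q}+\|f\|_{2q}^2\|G\|_q^{q-1}.
\]
Young's inequality absorbs the last term.
\end{proof}

The hypotheses of both theorems are invariant under dilations. They are
preserved when $f$ is replaced by $\wt P_kf$, and this does not change $G_k$. By
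Lemma~\ref{glue}, Theorems~\ref{thm4} and~\ref{thm8} therefore follow,
respectively, from
\begin{align}
\|G_0\|_2&\lesssim L^{1/2}\|f\|_4^2,\label{loc4}\\
\|G_0\|_4&\le e^{C\sqrt L}\|f\|_8^2,\label{loc8}
\end{align}
each under the hypotheses of the corresponding theorem.

\section{Proof of the local \texorpdfstring{$L^4$}{L4} estimate}\label{s3}

Write $\mu_j=m_j\psi$ and $f_j=\mu_j(D)f$, so that $G_0=\sum_j|f_j|^2$. For any
$f$ and $g$, the product $f_j\overline{g_j}$ has spectrum in the tube
\[
\{\zeta:|\zeta|\le4,\ \dist(\zeta,\R e_j)\le4C_0\de\}.
\]
We decompose these tubes according to the size of $|\zeta|$. Let $r$ run over
the $L+3$ powers of two in $[\de,4]$. Put $\Pi_\de=\varphi(D/\de)$, and
$\Pi_r=\psi(D/r)$ for $r>\de$. Then $\sum_r\Pi_r=\varphi(D/4)$ acts as the
identity on $G_0$.

At distance $r$ from the origin, tubes within angle $\de/r$ of each other
essentially coincide, so we group them. Choose a maximal $(\de/r)$-separated set
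$\Omega_r\subset\Sph^{n-1}$. Assign each $j$ to one $\om\in\Omega_r$ with
$|e_j-\om|\le\de/r$, and write $j\in\om$. Define
\[
H_{r,\om}(f,g)=\Pi_r\sum_{j\in\om}f_j\overline{g_j},\qquad
h_{r,\om}=H_{r,\om}(f,f).
\]
Then $G_0=\sum_r\sum_{\om\in\Omega_r}h_{r,\om}$. On the spectrum of
$H_{r,\om}(f,g)$ we have
\begin{equation}\label{spec}
|\zeta|\le2r,\qquad\dist(\zeta,\R\om)\lesssim\de,\qquad
\text{and }\ |\zeta|\ge r/2\ \text{ if }r>\de.
\end{equation}

The next lemma is the main step in both theorems.

\begin{lemma}[Doubling the exponent]\label{double}
Let $2\le p<\infty$, and suppose that $\|\sum_j|f_j|^2\|_{p/2}\le B\|f\|_p^2$
for all $f\in L^p$. Then, for every $r$ and all $f\in L^{2p}$,
\[
\Big\|\Big(\sum_{\om\in\Omega_r}|h_{r,\om}|^2\Big)^{1/2}\Big\|_p
\lesssim B^{1/2}\|f\|_{2p}^2 .
\]
\end{lemma}

\begin{proof}
The kernel of $\Pi_r$ has $L^1$ norm $O(1)$ and is the same for every $\om$. So
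Young's inequality, Cauchy--Schwarz and the hypothesis give
\begin{equation}\label{end1}
\Big\|\sum_\om|H_{r,\om}(f,g)|\Big\|_{p/2}
\lesssim\Big\|\sum_j|f_j||g_j|\Big\|_{p/2}\le B\|f\|_p\|g\|_p .
\end{equation}
We claim that also
\begin{equation}\label{end2}
\sup_\om\|H_{r,\om}(f,g)\|_\infty\lesssim\|f\|_\infty\|g\|_\infty .
\end{equation}
Fix $\om$, and let $A$ be multiplication by $r$ on $\R\om$ and by $\de$ on
$\om^\perp$. For $j\in\om$ we have $r\om=re_j+O(\de)$. Hence $A$ maps each unit
vector to one of the form $O(1)e_j+O(\de)$, and by \eqref{symbol} the derivatives
of $\mu_j(A\xi)$ of order at most $n$ are $O(1)$. By \eqref{spec} and
\eqref{repro},
\[
H_{r,\om}(f,g)=\Pi_r\Big(\phi_A*\sum_{j\in\om}f_j\overline{g_j}\Big).
\]
By Cauchy--Schwarz and Lemma~\ref{orth}, the function in parentheses is bounded
by a constant times
$(w_A*|f|^2)^{1/2}(w_A*|g|^2)^{1/2}\lesssim\|f\|_\infty\|g\|_\infty$. This proves
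\eqref{end2}.

The map $(f,g)\mapsto(H_{r,\om}(f,\overline g))_\om$ is bilinear. It sends
$L^p\times L^p$ to $L^{p/2}(\ell^1)$ with norm $O(B)$, and
$L^\infty\times L^\infty$ to $L^\infty(\ell^\infty)$ with norm $O(1)$. The
bilinear Riesz--Thorin theorem \cite[Theorems 4.4.1 and 5.1.2]{BL}, applied at
the midpoint, shows that it sends $L^{2p}\times L^{2p}$ to $L^p(\ell^2)$ with
norm $O(B^{1/2})$. Take $g=\overline f$.
\end{proof}

\begin{proof}[Proof of \eqref{loc4}]
By Plancherel's theorem, Lemma~\ref{double} applies with $p=2$ and $B=O(1)$. The
sets \eqref{spec} have bounded overlap as $(r,\om)$ varies. Indeed, $\Omega_\de$
has $O(1)$ elements, and for $r>\de$ a point $\zeta$ determines $r$ up to a
factor of $4$ and $\pm\om$ up to $O(\de/r)$. Therefore
\[
\|G_0\|_2^2\lesssim\sum_r\sum_{\om\in\Omega_r}\|h_{r,\om}\|_2^2
\lesssim L\|f\|_4^4 .\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm4}.

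\section{The \texorpdfstring{$L^8$}{L8} estimate for the cone}\label{s4}

We now repeat the last argument in $L^4(\R^3)$. The following statement takes
the place of Plancherel's theorem.

\subsection{The reverse square function estimate}

\begin{proposition}\label{reverse}
Let $0<s\le1$, and let $\Omega\subset\Sph^2$ be $s$-separated. For
$\om\in\Omega$, let $F_\om\in L^4(\R^3)$ have spectrum in
\[
\{\xi:C_1^{-1}\le|\xi|\le C_1,\ \dist(\xi,\R\om)\le C_1s,\ |Q(\xi)|\le C_1s^2\}.
\]
Then, with $C$ depending only on $C_1$,
\[
\Big\|\sum_\om F_\om\Big\|_4\le e^{C\sqrt{\log(2/s)}}\,
\Big\|\Big(\sum_\om|F_\om|^2\Big)^{1/2}\Big\|_4 .
\]
\end{proposition}

\begin{proof}
All constants in this proof depend only on $C_1$. We may assume that $s$ is
small, since otherwise there are $O(1)$ terms.

\smallskip
\emph{Step 1: coordinates.}
Discard the $\om$ with $F_\om=0$. The others satisfy $Q(\om)=O(s)$, so
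$|\om_3|\ge1/2$. Splitting $\Omega$ into two parts and reflecting the second
coordinate for one of them, we may assume that $|\om_2+\om_3|\ge1/2$. To each
$\xi\in\R^3$ we attach the polynomial
\[
p_\xi(t)=(\xi_3+\xi_2)t^2-2\xi_1t+(\xi_3-\xi_2),
\]
which depends linearly on $\xi$. If $\la=\xi_3+\xi_2\neq0$, completing the square
gives $p_\xi(t)=\la(t-u)^2+c$, with $u=\xi_1/\la$ and $c=Q(\xi)/\la$. Thus on the
spectrum of $F_\om$,
\begin{equation}\label{coord}
p_\xi(t)=\la(t-u)^2+O(s^2),\qquad|\la|\sim1,\qquad u=u_\om+O(s),
\end{equation}
where $u_\om=\om_1/(\om_2+\om_3)\in[-2,2]$. Since $Q(\om)=O(s)$, the number
$u_\om$ determines $\pm\om$ up to $O(s)$. So an interval of length $s$ contains
$u_\om$ for only $O(1)$ many $\om$.

\smallskip
\emph{Step 2: thin slices.}
Let $K\ge2$ be an integer. A smooth partition of unity in the variable $\la$
splits the family $(F_\om)$ into $O(K)$ families. In each of them,
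$1\le\la/\la_0\le1+1/K$ for some constant $\la_0$ with $|\la_0|\sim1$. Each
cutoff acts on all the $F_\om$ by convolution with one measure of total mass
$O(1)$. By Minkowski's inequality, it increases the $L^4$ norm of the square
function by at most a constant factor. We divide $p_\xi$ by $\la_0$. At the cost
of a factor $O(K)$, we may thus assume that \eqref{coord} holds with
\begin{equation}\label{thin}
1\le\la\le1+1/K .
\end{equation}

\smallskip
\emph{Step 3: one change of scale.}
For $d\ge s$, partition $\R$ into the intervals $I=[id,(i+1)d)$, $i\in\Z$, and
put
\[
F_I=\sum_{u_\om\in I}F_\om,\qquad W_d=\sum_{|I|=d}|F_I|^2 .
\]
We claim that, with a constant independent of $K$ and $d$,
\begin{equation}\label{step}
\|W_{Kd}\|_2\lesssim\|W_d\|_2 .
\end{equation}
Expand $W_{Kd}=\sum F_I\overline{F_J}$. The sum runs over pairs of intervals of
length $d$ that lie in the same interval of length $Kd$. Let $C_2$ be a large
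constant. The pairs with $\dist(I,J)<C_2d$ contribute $O(W_d)$ pointwise. The
remaining pairs contribute
$2\operatorname{Re}\sum_{(I,J)\in\mathcal P}F_I\overline{F_J}$, where
$\mathcal P$ consists of those in which $I$ lies to the left of $J$. It suffices
to show that the spectra of these products have bounded overlap, for then
\[
\Big\|\sum_{(I,J)\in\mathcal P}F_I\overline{F_J}\Big\|_2^2
\lesssim\sum_{I,J}\int|F_I|^2|F_J|^2=\|W_d\|_2^2 .
\]

Let $\zeta$ lie in the spectrum of $F_I\overline{F_J}$, where
$(I,J)\in\mathcal P$. By \eqref{coord},
\[
p_\zeta(t)=\la(t-u)^2-\la'(t-v)^2+O(s^2).
\]
Here $\la,\la'$ satisfy \eqref{thin}, the points $u,v$ are within $O(d)$ of $I,J$
respectively, and the error term does not depend on $t$. Put $z=(u+v)/2$ and
$\ell=v-u$. If $C_2$ is large enough, then $d\le\ell\lesssim Kd$. Consequently
\begin{equation}\label{mid}
\begin{aligned}
p_\zeta(z)&=\tfrac14(\la-\la')\ell^2+O(s^2)=O(\ell d),\\
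p_\zeta'(z)&=(\la+\la')\ell\in[2\ell,\,2\ell+O(d)].
\end{aligned}
\end{equation}
Suppose that the same $\zeta$ arises from a second pair in $\mathcal P$, with
parameters $\wt z$ and $\wt\ell$. Since $p_\zeta$ has degree at most two,
\[
p_\zeta(z)-p_\zeta(\wt z)
=\tfrac12(z-\wt z)\big(p_\zeta'(z)+p_\zeta'(\wt z)\big).
\]
By \eqref{mid}, the left side is $O((\ell+\wt\ell)d)$, while the right side has
absolute value at least $|z-\wt z|(\ell+\wt\ell)$. Hence $|z-\wt z|\lesssim d$.
As $|p_\zeta''|=2|\la-\la'|\le1$, the second line of \eqref{mid} now gives
$|\ell-\wt\ell|\lesssim d$. So $\zeta$ determines $u$ and $v$ up to $O(d)$, and
it arises from only $O(1)$ pairs. This proves \eqref{step}.

\smallskip
\emph{Step 4: iteration.}
Take $M=\lceil\sqrt{\log_2(2/s)}\,\rceil$ and $K=2^M$, so that $K^Ms\ge2$. Then
$|\sum_\om F_\om|^2\lesssim W_{K^Ms}$, because all $u_\om$ lie in $[-2,2]$. Also
$W_s\lesssim\sum_\om|F_\om|^2$ by Step 1. Applying \eqref{step} $M$ times and
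including the cost of Step 2, we obtain the proposition with constant
$O(KC^M)=e^{O(M)}$.
\end{proof}

\subsection{Proof of the local \texorpdfstring{$L^8$}{L8} estimate}

Let $f$ be as in Theorem~\ref{thm8}. We first check that the spectrum of
$|f_j|^2$ also lies near the cone. Each of its points has the form
$\zeta=a\xi-b\eta$, where $a,b\in[1/2,2]$ and $\xi,\eta$ are unit vectors with
$|\xi-\eta|\lesssim\de$ and $|Q(\xi)|,|Q(\eta)|\lesssim\de^2$. Therefore
\begin{equation}\label{near}
Q(\zeta)=(a-b)\big(aQ(\xi)-bQ(\eta)\big)+ab\,Q(\xi-\eta)=O(\de^2).
\end{equation}
This is the only place where the hypothesis on the spectrum of $f$ is used.

If $r>\de$, then by \eqref{spec} and \eqref{near} the functions
$F_\om(x)=h_{r,\om}(x/r)$ satisfy the hypotheses of Proposition~\ref{reverse}
with $s=\de/r\ge\de/4$. Hence
\[
\Big\|\sum_{\om\in\Omega_r}h_{r,\om}\Big\|_4
\le e^{C\sqrt L}\Big\|\Big(\sum_{\om\in\Omega_r}|h_{r,\om}|^2\Big)^{1/2}\Big\|_4 .
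\]
The same holds for $r=\de$, where the sum has $O(1)$ terms. The estimate
\eqref{loc4} is valid for every function in $L^4$, so Lemma~\ref{double} applies
with $p=4$ and $B=O(L^{1/2})$. It bounds the last norm by
$O(L^{1/4})\|f\|_8^2$. Summing over the $L+3$ values of $r$ gives
\[
\|G_0\|_4\lesssim L^{5/4}e^{C\sqrt L}\|f\|_8^2 .
\]
This is \eqref{loc8}, and Theorem~\ref{thm8} is proved. \qed

\appendix
\section{An example}

We show that the cutoffs in the $L^8$ estimate cannot be allowed to vary freely
across the $\de^2$-neighborhood of the cone, as stated in Remark~\ref{cutoffs}.
The construction adapts the wave packet dilation in the appendix of \cite{GW}.

Take $\sim\de^{-1}$ equally spaced points $z_j$ on the circle
$\{Q=0,\ \xi_3=3/4\}$, and let $\nu_j$ be the unit normal to the cone at $z_j$.
For a small constant $c$, the sets
\[
R_j=\{z_j+t\nu_j+y:\ |t|<c\de^2,\ y\perp\nu_j,\ |y|<c\de\}
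\]
are disjoint and lie in the $\de^2$-neighborhood of the cone. Suppose that $m_j$
vanishes on $R_i$ for $i\ne j$ and equals $\rho(t/\de^2)$ on $R_j$, where $\rho$
is a fixed smooth function that is not constant on $(-c,c)$. This is compatible
with the derivative bounds for a bump adapted to a $\de^2\times\de\times1$ plank,
but not with \eqref{symbol}.

Choose $a\in C_c^\infty(-c,c)$ with $\int a=0$ and $\int a\rho=1$. Choose a
smooth radial function $b$ on $\R^2$, supported in $\{|y|<c\}$, with $\int b=1$.
Let $\wh f=\de^{-4}a(t/\de^2)b(y/\de)$ on each $R_j$, and $\wh f=0$ elsewhere.
Then $\|f\|_2^2\sim\de^{-5}$. Since $\int a=0$ and the $\nu_j$ are equally spaced
on a circle,
\begin{align*}
|f(x)|&\lesssim\min(1,\de^2|x|)\sum_j\big(1+\de\dist(x,\R\nu_j)\big)^{-2}\\
&\lesssim\min(1,\de^2|x|)\Big(1+\frac1{\de^2|x|}\Big)\lesssim1 .
\end{align*}
Thus $\|f\|_8^8\lesssim\de^{-5}$. On the other hand, every $|T_jf|$ is
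$\gtrsim1$ on a ball of radius $\sim\de^{-1}$ about the origin, so
$\|Sf\|_8^8\gtrsim\de^{-4}\de^{-3}$. For these cutoffs,
$\|Sf\|_8\gtrsim\de^{-1/4}\|f\|_8$.

\end{document}
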